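# Estimating a diffusion coefficient from particle counts: Optimal rates and efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Smoluchowski process counts the Brownian particles that lie in a fixed ball at each time. This article determines how accurately the diffusion coefficient can be estimated from such counts. For particle density $\lambda$, observation span $T$ and sampling interval $\Delta\ge0$, the minimax mean squared error is of order $T^{-1}(\lambda^{-1}+\Delta)$ in every dimension. The long memory of the counts in dimensions one and two therefore costs nothing, whereas the best previous bound in dimension one was of order $T^{-1/2}$, up to a logarithm. For dense systems observed at high frequency we also find the exact minimax constant. When the density is unknown, it is attained by the classical ratio of the mean squared increment to the mean count.

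## 1 Introduction

### 1.1 Overview

Suppose that indistinguishable particles diffuse independently in $\mathbb R^d$ and that we record only how many of them lie in a window. Smoluchowski proposed recovering the diffusion coefficient from this record, see Chandrasekhar (1943) and Kac (1959). The method is in current use for colloids, see Mackay et al. (2024).

Two features make the statistical problem difficult. First, the autocorrelation of the counts decays like $t^{-d/2}$, so they have long memory when $d\le2$. Second, the counts are not Markovian and have no usable likelihood. Nor can lower bounds be borrowed from the underlying trajectories, whose laws are mutually singular for different diffusion coefficients.

### 1.2 Related work

Estimation from such counts was discussed by Ruben (1964) and by Bingham and Dunham (1997), among others. The closest work is Goldenshluger and Jacobovic (2024, Theorem 5.1), who give the first estimator with a proven risk bound. They use the continuous record. Up to a logarithm, their squared relative risk has the rate at which the correlation function is estimated. This is $T^{-1}$ up to logarithmic factors when $d\ge2$, but only $T^{-1/2}$ up to a logarithm when $d=1$.

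We know of no earlier minimax lower bound for this problem. For the related $M/G/\infty$ queue, Goldenshluger (2016) regarded such bounds as apparently intractable and studied a Gaussian substitute.

Our starting point is an idea of Sauri and Veraart (2022). They show for trawl processes that quadratic statistics built from *increments* converge at a rate unaffected by the memory of the process. A point of a trawl process enters and leaves the trawl set once, while a Brownian particle keeps returning. In our setting their idea therefore removes one of two sources of long memory, and a random normalisation removes the other.

Several further ingredients are classical. The variance bound for centred additive functionals is in the spirit of Kipnis and Varadhan (1986). Exchanging the futures of two particles goes back to Harris (1965). Lemma 2 is a variant of local derivative formulae such as those of Thalmaier (1997), and Lemma 4 uses a Rellich-type multiplier.

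### 1.3 Main contributions of this article

We find the minimax rate in every dimension, jointly in the density, the span and the sampling interval. This improves the known upper bound by a power of $T$ for $d=1$, removes the logarithms for $d\ge2$, and supplies a matching lower bound.

We then find the exact asymptotic minimax constant for dense systems, with known and with unknown density, and give estimators attaining it. The main new tool is a bound on the Fisher information of the counts that does not require their likelihood.

### 1.4 Organisation of the article

Section 2 introduces the model and the estimators. Section 3 states the results and explains them informally. Section 4 gives consequences for experimental design, and Section 5 concludes. All proofs are in Appendix A.

## 2 Background and construction of the estimators

### 2.1 Poisson integrals

Let $\eta$ be a Poisson process with $\sigma$-finite intensity $m$, and let $I_1,I_2$ be its first two Wiener–Itô integrals. We use the following facts from Last and Penrose (2017, Chapters 12 and 18).

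The two integrals are orthogonal, with $\mathbb EI_1(h)^2=\|h\|^2$ and $\mathbb EI_2(k)^2=2\|k\|^2$ for symmetric $k$. If $h$ is bounded and its support has finite measure, then
$$I_1(h)^2=I_2(h\otimes h)+I_1(h^2)+\|h\|^2. \tag{1}$$
If $\mathsf D_x$ denotes the change caused by adding a point at $x$, then every square integrable functional $F$ satisfies
$$\operatorname{Var}F\ge\int(\mathbb E\mathsf D_xF)^2\,m(dx)+\frac12\iint(\mathbb E\mathsf D_x\mathsf D_yF)^2\,m(dx)m(dy). \tag{2}$$
Finally, let $D=\int h\,d\eta$ with $h\ge0$. The Laplace functional and the inequality $e^{-x}\le1-x+x^2/2$ give
$$\mathbb P\big(D\le(1-\varepsilon)\mathbb ED\big)\le\exp\{-\varepsilon^2(\mathbb ED)^2/(2\operatorname{Var}D)\}. \tag{3}$$

### 2.2 Smoluchowski processes and some of their properties

**Definition 1.** Let $(\xi_i)$ be a Poisson process on $\mathbb R^d$ with density $\lambda$, and let $(W^i)$ be independent standard Brownian motions, independent of $(\xi_i)$. Let $B$ be the unit ball. The *Smoluchowski process* with coefficient $\sigma>0$ is
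$$N_t=\sum_i\mathbf 1_B(\xi_i+\sigma W^i_t),\qquad t\ge0.$$

The process is stationary with mean $\rho=\lambda|B|$. Let $Q_s$ be the heat semigroup with generator $\frac12\nabla^2$. Then
$$\mathbb E(N_{t+h}-N_t)^2=2\rho\,\Psi(\sigma^2h),\qquad \Psi(s):=1-\frac{\langle\mathbf 1_B,Q_s\mathbf 1_B\rangle}{|B|}. \tag{4}$$
The function $\Psi$ is Smoluchowski's probability after-effect. It is continuous and strictly increasing.

We observe $N_0,N_\Delta,\dots,N_{n\Delta}$, where $T=n\Delta$. The value $\Delta=0$ stands for the continuous record $(N_t)_{0\le t\le T}$. The parameter $\sigma$ ranges over a fixed interval $\Sigma=[\sigma_0,\sigma_1]$ with $0<\sigma_0<\sigma_1$.

### 2.3 Estimator construction

For $\Delta>0$ and $0\le a<1$, put
$$RV=\sum_{k=0}^{n-1}(N_{(k+1)\Delta}-N_{k\Delta})^2,\qquad D=\sum_{k=0}^{n-1}(N_{k\Delta}+N_{(k+1)\Delta}),\qquad D_a=(1-a)D+2an\rho.$$
Motivated by (4), define
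$$\hat\sigma_a=\operatorname*{argmin}_{\sigma\in\Sigma}\big|\Psi(\sigma^2\Delta)-RV/D_a\big|,$$
with $\hat\sigma_a=\sigma_0$ if $D_a=0$.

The estimator $\hat\sigma_0$ is the classical moment estimator and does not use $\lambda$. For $d\ge3$ we also consider $a=a_d:=(d-2)/(2d)$. Given a continuous record, we compute $\hat\sigma_a$ on the grid with step $T/\lceil\lambda^2T\rceil$.

We write $\hat\sigma_0$ only for this estimator; the unhatted $\sigma_0$ is the left endpoint of $\Sigma$.

## 3 Asymptotic theory

### 3.1 The optimal rate

The minimax risks for known and for unknown density are
$$\mathcal R=\inf_{\tilde\sigma}\sup_{\sigma\in\Sigma}\mathbb E_{\sigma,\lambda}(\tilde\sigma-\sigma)^2,\qquad \mathcal R^{u}=\inf_{\tilde\sigma}\sup_{\sigma\in\Sigma,\ \lambda'\in[\lambda,2\lambda]}\frac{\lambda'}{\lambda}\,\mathbb E_{\sigma,\lambda'}(\tilde\sigma-\sigma)^2.$$
The infima are over all estimators. Clearly $\mathcal R\le\mathcal R^u$. On $\Sigma$, squared error is equivalent to squared relative error for $\sigma^2$.

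**Assumption 1.** $\lambda\ge1$, $T\ge1$ and $0\le\Delta\le1$.

**Theorem 1 (Minimax rate).** *Let Assumption 1 hold. There are constants $c,C>0$, depending only on $d$ and $\Sigma$, such that*
$$\frac cT\Big(\frac1\lambda+\Delta\Big)\le\mathcal R\le\mathcal R^u\le\frac CT\Big(\frac1\lambda+\Delta\Big).$$
*The upper bound is attained by the estimator $\hat\sigma_0$.*

### 3.2 Efficiency

**Assumption 2.** $\lambda\to\infty$, $T\to\infty$ and $\lambda\Delta\to0$. The case $\Delta=0$ is allowed.

No relation between $\lambda$ and $T$ is imposed.

**Theorem 2 (Exact constant).** *Let Assumption 2 hold.*

1. *For every $d\ge1$, we have $\rho T\,\mathcal R^u\to\dfrac4{d(d+2)}$, and the estimator $\hat\sigma_0$ attains this limit.*
2. *If $d\le2$, then also $\rho T\,\mathcal R\to\dfrac4{d(d+2)}$.*
3. *If $d\ge3$, then $\rho T\,\mathcal R\to\dfrac2{d^2}$, and $\hat\sigma_{a_d}$ attains this limit.*

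The lower bounds rest on the next result. For $\gamma\in\{0,1\}$, let $\mathcal I_\gamma$ be the Fisher information about $\sigma$ in the sampled counts, along the family in which $\lambda\sigma^\gamma$ is constant. Put
$$c_1=\frac{d(d+2)}4,\qquad c_0=\frac{d(d+2)+d(d-2)_+}4.$$

**Theorem 3 (Information bounds).** *Let Assumption 1 hold with $\Delta>0$, and let $\sigma\in\Sigma$.*

1. *$\mathcal I_0\le Cn$.*
2. *For every $\varepsilon>0$ and $\gamma\in\{0,1\}$, we have $\mathcal I_\gamma\le(c_\gamma+\varepsilon)\rho T+C_\varepsilon(\lambda+T)$.*

*The constants do not depend on $\lambda$, $T$, $\Delta$ or $\sigma$.*

### 3.3 Intuition behind the main results

This subsection is informal and is not used in the proofs.

The error of $RV$ has a part due to pairs of particles and a part due to single particles. Taking increments makes the first part short-range dependent. The second part still follows the slowly varying density of particles near $B$. The denominator $D$ follows the same density, so this effect cancels in the ratio. Replacing $D$ by its expectation would destroy the cancellation, which is why we take $a=0$ when $d\le2$.

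For the lower bound, observe that the counts do not change if two particles exchange their futures. This symmetry moves the effect of $\sigma$ into the second term of (2), where the resulting bound does not grow with $\lambda$. At distance $\delta$ from the sphere, this costs information of order $T/\delta^2$. Sampling restricts us to $\delta\gtrsim\sqrt\Delta$, which gives the bound $T/\Delta$.

Alternatively, a change of $\sigma$ near the sphere can be undone by stretching space. This costs $\lambda T$ times a Dirichlet energy, and minimising that energy gives the constants $c_\gamma$.

## 4 Applications to experimental design

**Frame rate.** By Theorem 1, the error stops improving in order once $\Delta$ is of order $1/\lambda$. At a fixed frame rate, increasing the density beyond $1/\Delta$ does not improve its order either.

**Window size.** For a ball of radius $R$ with mean count $\rho$, scaling turns the risk in Theorem 2(1) into $4R^2/\{d(d+2)\rho T\}$. In the plane this equals $1/(2\pi\lambda T)$, whatever the radius.

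**Calibration.** In the regime of Theorem 2, knowing the density brings no gain when $d\le2$. For $d\ge3$ it multiplies the risk by $(d+2)/(2d)$, which is $5/6$ in three dimensions.

## 5 Conclusion and discussion

The diffusion coefficient can be estimated from counts at the parametric rate in every dimension. For dense systems sampled at high frequency with unknown density, the classical ratio estimator is asymptotically minimax.

Two questions remain. Our lower bounds use rotational symmetry and do not cover windows other than balls. Also, when $\lambda$ stays bounded or $\lambda\Delta$ does not vanish, we obtain the rate but not the constant.

## Appendix A: Proofs of the main results

Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d$ and $\Sigma$ unless indicated. We assume $\Delta>0$ until Section A.5.

Set $s=\sigma^2\Delta$ and $\tau=ns=\sigma^2T$. Let $\mu$ be the $\sigma$-finite law of a two-sided standard Brownian motion $X$ with $X_0$ distributed according to Lebesgue measure. It is stationary and reversible. Given $X_t$, the past and the future are independent Brownian motions.

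The *pattern* of a path is
$$\chi(X)=(\mathbf 1_B(X_{ks}))_{0\le k\le n}.$$
The observed vector $\mathbf N$ has the law of the sum of the patterns of a Poisson process with intensity $\lambda\mu$. For a radial function on $\mathbb R^d$, a prime denotes the radial derivative.

### A.1 The upper bounds

Let $a=0$, or let $d\ge3$ and $a=a_d$. Put
$$K_0=\frac1{d(d+2)},\qquad K_{a_d}=\frac{(1-a_d)^2}{d(d+2)}+\frac{a_d^2}{d(d-2)}=\frac1{2d^2}.$$

We have $\Psi(s)=\mathbb E\,\omega(\sqrt s|Z|)$, where $Z$ is standard normal in $\mathbb R^d$ and $\omega(x)=1-|B\cap(B+xe_1)|/|B|$. The derivative of $\omega$ is a positive multiple of $(1-x^2/4)^{(d-1)/2}\mathbf 1_{x<2}$. Hence, uniformly in $\sigma\in\Sigma$ and $\Delta\le1$,
$$\Psi(\sigma^2\Delta)\asymp\sqrt\Delta,\qquad \partial_\sigma\Psi(\sigma^2\Delta)\asymp\sqrt\Delta. \tag{5}$$
As $\Delta\to0$, these two quantities are uniformly equivalent to $c_*\sigma\sqrt\Delta$ and $c_*\sqrt\Delta$ respectively, for some $c_*>0$.

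Below we write $\Psi=\Psi(s)$ and $Q=Q_s$.

**Lemma 1.** *Let $S=RV-\Psi D_a$. Then*
$$\frac{\mathbb ES^2}{(2n\rho\Psi)^2}\le\frac3n+\frac{4K_a+e(s)}{\rho\sigma^2T},$$
*where $e$ is bounded on $(0,\sigma_1^2]$ and $e(s)\to0$ as $s\to0$.*

*Proof.* Define
$$y_k=\mathbf 1_B(X_{(k+1)s})-\mathbf 1_B(X_{ks}),\qquad f_k=y_k^2-(1-a)\Psi\{\mathbf 1_B(X_{ks})+\mathbf 1_B(X_{(k+1)s})\}.$$
Since $\int y_k\,d\mu=0$, equations (1) and (4) give
$$S=I_2\Big(\sum_ky_k\otimes y_k\Big)+I_1\Big(\sum_kf_k\Big).$$

*Step 1: The second-order term.* We have $\int y_0^2\,d\mu=2|B|\Psi$. For $l\ge1$,
$$\int y_0y_l\,d\mu=-\langle\mathbf 1_B,(I-Q)^2Q^{l-1}\mathbf 1_B\rangle\le0.$$
The absolute values of these terms sum to $\langle\mathbf 1_B,(I-Q)\mathbf 1_B\rangle=|B|\Psi$. The second-order term therefore has variance
$$2\lambda^2\sum_{k,l}\Big(\int y_ky_l\,d\mu\Big)^2\le12n\rho^2\Psi^2.$$

*Step 2: The first-order term.* Put $\phi(x)=\mathbb E_xf_0$ and $\|h\|_*^2=\sum_{l\ge0}\langle h,Q^lh\rangle$. Since $f_0$ is symmetric in $(X_0,X_s)$, reversibility gives $\int f_0f_{l+1}\,d\mu=\langle\phi,Q^l\phi\rangle\ge0$. Thus
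$$\int\Big(\sum_kf_k\Big)^2d\mu\le n\int f_0^2\,d\mu+2n\|\phi\|_*^2,\qquad \int f_0^2\,d\mu\lesssim\Psi. \tag{6}$$

Direct calculation shows that
$$\phi=2\phi_0-\{1-(1-a)\Psi\}(I-Q)\mathbf 1_B,\qquad \phi_0=\mathbf 1_B\{1-Q\mathbf 1_B-(1-a)\Psi\}.$$
Here $\|(I-Q)\mathbf 1_B\|_*^2=|B|\Psi$ and $\|\phi_0\|_1+\|\phi_0\|_2^2\lesssim\Psi$.

The function $\phi_0$ is the divergence of the radial field with component
$$V(r)=r^{1-d}\int_0^r\phi_0(z)z^{d-1}dz.$$
Plancherel's identity and $(1-e^{-x})^{-1}\le1+x^{-1}$ give
$$\|\phi_0\|_*^2\le\|\phi_0\|_2^2+\frac2s\|V\|_{L^2(\mathbb R^d)}^2.$$

For $r\ge1$, we have $V(r)=a\Psi r^{1-d}/d$. For $|x|\le r<1$, Chebyshev's inequality gives $0\le1-Q\mathbf 1_B(x)\le ds/(1-r)^2$. Use this bound for $r\le1/2$ and the $L^1$ bound on $\phi_0$ for $r>1/2$. It follows that $V/\Psi$ is uniformly bounded on $B$.

The same Chebyshev bound shows that $V(r)/\Psi\to-(1-a)r/d$ for each $r<1$ as $s\to0$. Consequently $\|V\|^2/\Psi^2$ is bounded and tends to $K_a|B|$.

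Since $\Psi^2/s\asymp1$, the right-hand side of (6) is at most $n\{16K_a+4e(s)\}|B|\Psi^2/s$, with $e$ as stated. Multiplying by $\lambda$ and adding Step 1 proves the lemma. ∎

**Proposition 1.** *Under Assumption 1,*
$$\sup_{\sigma\in\Sigma}\mathbb E(\hat\sigma_a-\sigma)^2\lesssim\frac1{\lambda T}+\frac\Delta T.$$
*Under Assumption 2, the left-hand side is at most $(4K_a+o(1))/(\rho T)$.*

*Proof.* Since $\langle\mathbf 1_B,Q^l\mathbf 1_B\rangle\lesssim\min\{1,(ls)^{-1/2}\}$, we have $\operatorname{Var}D\lesssim\lambda n^2/\sqrt T$. Also $\mathbb ED=2n\rho$. By (3), the event
$$E=\{D_a\ge(1-\varepsilon)2n\rho\}$$
has a complement of probability at most $\exp(-c\varepsilon^2\lambda\sqrt T)\le C_\varepsilon/(\lambda^2T)$.

The value $\Psi(\hat\sigma_a^2\Delta)$ is the projection of $RV/D_a$ onto an interval containing $\Psi$. On $E$, therefore,
$$|\hat\sigma_a-\sigma|\le\frac{\Psi}{\min_{\varsigma\in\Sigma}\partial_\varsigma\Psi(\varsigma^2\Delta)}\cdot\frac{|S|}{(1-\varepsilon)2n\rho\Psi}.$$
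By (5), the first factor is bounded, and it tends to $\sigma$ uniformly as $\Delta\to0$. Off $E$, the error is at most $\sigma_1-\sigma_0$.

Lemma 1 with $\varepsilon=1/2$ gives the first claim. Under Assumption 2, both $1/n$ and $1/(\lambda^2T)$ are $o(1/(\lambda T))$. Letting $\varepsilon\downarrow0$ after the limit gives the second claim. ∎

### A.2 A formula for the derivative

For $p\in\{0,1\}^{n+1}\setminus\{0\}$, let $\nu(p)=\mu(\chi=p)$. This is a finite, positive and smooth function of $s$. Write $\dot\nu=s\,\partial_s\nu$. The numbers of particles with the various patterns are independent Poisson variables with means $\lambda\nu(p)$.

Fix a bounded function $F$ on $\mathbb Z_+^{n+1}$. For $p,q\in\mathbb Z_+^{n+1}$, set
$$G(p)=\mathbb EF(\mathbf N+p)-\mathbb EF(\mathbf N),\qquad G_2(p,q)=G(p+q)-G(p)-G(q).$$
Let $\|G\|$ and $\|G_2\|$ be the norms of $G(\chi)$ in $L^2(\mu)$ and of $G_2(\chi,\chi)$ in $L^2(\mu\otimes\mu)$. By (2),
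$$\lambda\|G\|^2+\tfrac12\lambda^2\|G_2\|^2\le\operatorname{Var}F(\mathbf N). \tag{7}$$

Along the family with $\lambda\sigma^\gamma$ constant, differentiating the Poisson probabilities gives
$$\frac\sigma2\,\frac{d}{d\sigma}\mathbb EF(\mathbf N)=\lambda\sum_{p\ne0}\Big(\dot\nu(p)-\frac\gamma2\nu(p)\Big)G(p). \tag{8}$$
The derivative on the left is the covariance of $F(\mathbf N)$ with the score. Thus $\mathcal I_\gamma$ is the supremum, over bounded non-constant $F$, of its square divided by $\operatorname{Var}F(\mathbf N)$.

For $t$ in a gap $(ks,(k+1)s)$, split a pattern as $p=p^-+p^+$. Here $p^-$ keeps the entries with index at most $k$, and $p^+$ keeps the others. Define
$$u_t(x;p)=\mu(\chi^-=p^-\mid X_t=x),\qquad w_t(x;p)=\mu(\chi^+=p^+\mid X_t=x).$$
These are smooth radial functions, and within a gap they satisfy
$$\partial_tu=\tfrac12\nabla^2u,\qquad \partial_tw=-\tfrac12\nabla^2w.$$
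Their spatial derivatives have Gaussian decay at infinity. So does $uw$ when $p\ne0$. This justifies the integrations by parts below.

The derivative of $\nu(p)$ with respect to the length of one gap is
$$\tfrac12\int u_t\nabla^2w_t\,dx=-\tfrac12\int u_t'w_t'\,dx,$$
for any $t$ in that gap. Hence
$$\sum_{p\neq0}\dot\nu(p)G(p)=-\frac12\int_0^\tau\!\!\int M(t,|x|)\,dx\,dt,\qquad M(t,r):=\sum_pG(p)\,u_t'(r;p)\,w_t'(r;p), \tag{9}$$
and $\int M(t,|x|)\,dx$ is constant on each gap.

### A.3 Three key lemmas

Let $t\in(0,\tau)$ not be a grid time. We call $(t,x)$ *$\delta$-regular* if either $\operatorname{dist}(x,\partial B)>\sqrt d\,\delta$, or the interval $[t-\delta^2,t+\delta^2]$ contains no grid time.

**Lemma 2.** *Let $(t,x)$ be $\delta$-regular, with $x\neq0$, and put $e=x/|x|$. There are random variables $L_h^+$, $|h|\le\delta/64$, which depend only on $(X_{t+z})_{0\le z\le\delta^2}$ and are differentiable in $h$ with derivative $\dot L_h^+$, such that the following holds. For every function $f$ of $\chi^+$,*
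$$\mathbb E_{t,x}[fL_h^+]=\mathbb E_{t,x+he}f,\qquad \mathbb E_{t,x}[f\dot L^+_h]=\partial_h\mathbb E_{t,x+he}f.$$
*Moreover, $\mathbb E_{t,x}(L^+_h)^2\le C$ and $\mathbb E_{t,x}(\dot L^+_h)^2\le C\delta^{-2}$. By time reversal, there are analogous variables $L_h^-$ for $\chi^-$.*

*Proof.* Rescale and change coordinates so that $\delta=1$, $t=0$, $x=0$ and $e=e_1$.

Call a time $z\in\{1,\frac12,\frac14,\dots\}$ *good* if $X$ stays in the cube $(-1,1)^d$ during $[0,z]$ and $X_z\in(-\frac12,\frac12)^d$. Let $\zeta$ be the largest good time. It exists almost surely for each starting point $he_1$.

By regularity, either the cube lies on one side of the sphere or no grid time falls in $[0,\zeta]$. In both cases $\chi^+$ is a function of $(\zeta,(X_z)_{z\ge\zeta})$, and this function does not depend on the starting point.

Given that $z$ is good, the event $\{\zeta=z\}$ depends only on the path after time $z$. By the Markov property, the likelihood ratio of $(\zeta,(X_z)_{z\ge\zeta})$ for the starting points $he_1$ and $0$ is therefore
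$$L^+_h=k_\zeta(h,X^1_\zeta)/k_\zeta(0,X^1_\zeta).$$
Here $k$ is the heat kernel killed on leaving $(-1,1)$, and the factors from the other coordinates have cancelled.

Let $q_z$ be the Gaussian density with variance $z$. For $z\le1$, $|y|\le\frac12$ and $|h|\le\frac1{64}$, we have
$$k_z(h,y)\le q_z(y-h),\qquad k_z(0,y)\ge c\,q_z(y),\qquad |\partial_hk_z(h,y)|\le Cz^{-1}q_z(y-h).$$
The middle bound holds because a Brownian bridge from $0$ to $y$ stays in $(-1,1)$ with probability bounded below. The last follows from the method of images, since every other image of $y$ is at distance at least $5/4$ from $h$. Consequently,
$$L_h^++|\dot L_h^+|\le C\zeta^{-1}e^{1/(64\zeta)}.$$

If $\zeta=z<1$, then the path started at $0$ leaves $(-\frac12,\frac12)^d$ by time $2z$. This has probability at most $Ce^{-1/(16z)}$. The dominating variable is therefore square integrable, which proves the moment bounds and permits differentiation under the expectation. ∎

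Taking $f=1$ shows that $L_h^\pm$ has mean one and $\dot L_h^\pm$ has mean zero. The next lemma uses the exchange of futures.

**Lemma 3.** *Let $J\subset(0,\infty)$ be an interval of length at most $\delta/64$, and put $\mathcal A=\{x:|x|\in J\}$. Let $\mathcal T\subset(0,\tau)$ be measurable, and suppose that every point of $\mathcal T\times\mathcal A$ is $\delta$-regular. Then*
$$\int_{\mathcal T}\int_{\mathcal A}|M(t,|x|)|\,dx\,dt\le C\sqrt\tau\,\delta^{-1}\|G_2\|.$$

*Proof.* Fix $t\in\mathcal T$. Let $p_1^-,p_2^+,p_3^-,p_4^+$ be independent half-patterns of paths that are at radii $r_1,r_2,r_3,r_4$ at time $t$. Put
$$m_1(r_1,r_2)=\mathbb EG(p_1^-+p_2^+),\qquad m_2(r_1,r_2,r_3,r_4)=\mathbb EG_2(p_1^-+p_2^+,\ p_3^-+p_4^+).$$
Then $M(t,r)=\partial_1\partial_2m_1(r,r)$.

The quantity $\mathbb EG(p_1^-+p_2^++p_3^-+p_4^+)$ is symmetric in $r_2$ and $r_4$. Hence
$$m_2(r_1,r_4,r_3,r_2)-m_2(r_1,r_2,r_3,r_4)=m_1(r_1,r_2)+m_1(r_3,r_4)-m_1(r_1,r_4)-m_1(r_3,r_2).$$
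Differentiate in $r_1$ and $r_2$, and then set $r_1=r_2=r$ and $r_3=r_4=z$. This gives
$$M(t,r)=(\partial_1\partial_4m_2)(r,z,z,r)-(\partial_1\partial_2m_2)(r,r,z,z).$$

Let $X$ and $\tilde X$ be independent paths with $|X_t|=r\in J$ and $|\tilde X_t|=z\in J$. Apply Lemma 2 to their four independent halves. We obtain
$$M(t,r)=\mathbb E\big[G_2(\chi(X),\chi(\tilde X))\,\Xi_t\big],$$
where
$$\Xi_t=\dot L_0^-(X)\big\{L^+_{z-r}(X)\,\dot L^+_{r-z}(\tilde X)-\dot L_0^+(X)\big\}.$$
This variable has three properties:

- its second moment, given $(X_t,\tilde X_t)$, is at most $C\delta^{-4}$;
- its mean, given both paths up to time $t$, is zero;
- it is determined by the two paths up to time $t+\delta^2$.

Now integrate over $X_t\in\mathcal A$ and average over $\tilde X_t\in\mathcal A$. The integral in the statement becomes $\int G_2\,\kappa\,d(\mu\otimes\mu)$, where
$$\kappa=\int_{\mathcal T}\kappa_t\,dt,\qquad \kappa_t=|\mathcal A|^{-1}\operatorname{sign}M(t,|X_t|)\,\mathbf 1\{X_t,\tilde X_t\in\mathcal A\}\,\Xi_t.$$
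The first property gives $\|\kappa_t\|^2\le C\delta^{-4}$ in $L^2(\mu\otimes\mu)$. The other two show that $\kappa_t$ and $\kappa_{t'}$ are orthogonal when $|t-t'|>\delta^2$. Hence $\|\kappa\|^2\le C\tau\delta^{-2}$, and the Cauchy–Schwarz inequality completes the proof. ∎

For $b>0$, partition $\{r>0:|r-1|\ge b\}$ into intervals $J$ of length at most $\delta_J/64$, where $\delta_J=\operatorname{dist}(J,1)/(2\sqrt d)$. This can be done with boundedly many intervals in each dyadic range of distances, so that $\sum_J\delta_J^{-1}\lesssim b^{-1}$. Lemma 3 then gives
$$\int_0^\tau\!\!\int_{||x|-1|\ge b}|M(t,|x|)|\,dx\,dt\le C\sqrt\tau\,b^{-1}\|G_2\|. \tag{10}$$

The last lemma expresses the stretching of space. Call a smooth function $v$ on $[0,\infty)$ *$\gamma$-admissible* if:

- the field $x\mapsto v(|x|)x/|x|$ is smooth, and $v'$ is bounded;
- $v(r)=r-1$ in a neighbourhood of $r=1$;
- the divergence $g=v'+(d-1)v/r$ equals $\gamma$ for all large $r$.

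**Lemma 4.** *If $v$ is $\gamma$-admissible and $p\ne0$, then*
$$-\int_0^\tau\!\!\int v'\,u_t'w_t'\,dx\,dt=\int\mathbf 1\{\chi=p\}\Big(g(X_0)+\frac12\int_0^\tau\nabla g(X_t)\cdot dX_t\Big)d\mu.$$

*Proof.* Put $A(t)=\int v\,u_tw_t'\,dx$. Within a gap, the heat equations and one integration by parts give
$$\frac{dA}{dt}=\frac12\int v\,(w'\nabla^2u+u'\nabla^2w)\,dx+\frac12\int g\,u\,\nabla^2w\,dx.$$
For radial functions, $w'\nabla^2u+u'\nabla^2w=(u'w')'+2(d-1)u'w'/r$. Integrating by parts in both terms yields
$$\frac{dA}{dt}=-\int v'u'w'\,dx-\frac12\int g'\,u\,w'\,dx. \tag{11}$$
Both terms are integrable in time. Indeed, near either end of a gap, one of $u',w'$ is bounded and the other is bounded in $L^1$.

Write $B_1=B$ and $B_0=B^c$. At the grid time $ks$,
$$u_{ks+}=\mathbf 1_{B_{p_k}}u_{ks-},\qquad w_{ks-}=\mathbf 1_{B_{p_k}}w_{ks+},$$
with the convention $u_{0-}=w_{\tau+}=1$. The gradient of $w_{ks-}$ is $\mathbf 1_{B_{p_k}}\nabla w_{ks+}$ plus a finite measure on $\partial B$. This measure does not contribute to $A$, because $v(1)=0$. Each one-sided limit of $A$ at $ks$ therefore equals
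$$\int_{B_{p_k}}v\,u_{ks-}w'_{ks+}\,dx.$$
So $A$ has no jumps, and $A(\tau-)=0$. Integrating by parts and using $v(1)=0$ once more,
$$A(0+)=-\int_{B_{p_0}}g\,w_{0+}\,dx=-\int\mathbf 1\{\chi=p\}\,g(X_0)\,d\mu.$$

Finally, the conditional probability of $\{\chi=p\}$ given the path up to time $t$ is the continuous martingale $\mathbf 1\{\chi^-=p^-\}w_t(X_t)$. Since $\nabla g$ has compact support, Itô's isometry gives
$$\int\mathbf 1\{\chi=p\}\int_0^\tau\nabla g(X_t)\cdot dX_t\,d\mu=\int_0^\tau\!\!\int g'\,u_tw_t'\,dx\,dt.$$
Integrating (11) over $(0,\tau)$ proves the identity. ∎

### A.4 Proof of Theorem 3

*Step 1: The bound of order $n$.* Let $\mathcal T$ be the union of the middle thirds of the gaps. Since $\int M\,dx$ is constant on each gap, (9) gives
$$\sum_{p\ne0}\dot\nu(p)G(p)=-\frac32\int_{\mathcal T}\int M\,dx\,dt.$$
For the radii with $|r-1|\ge\sqrt s$, apply (10). The remaining radii are covered by boundedly many intervals to which Lemma 3 applies with $\delta=\sqrt s/2$, because $\mathcal T$ is at distance at least $s/3$ from the grid. Thus
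$$\Big|\sum_{p\ne0}\dot\nu(p)G(p)\Big|\le C\sqrt{\tau/s}\,\|G_2\|=C\sqrt n\,\|G_2\|.$$
By (7), $\lambda\|G_2\|\le(2\operatorname{Var}F(\mathbf N))^{1/2}$. Equation (8) with $\gamma=0$ now proves part 1.

*Step 2: A bound for each admissible field.* Let $v$ be $\gamma$-admissible, and put
$$\Lambda=\frac12\big(g(X_0)-\gamma\big)+\frac14\int_0^\tau\nabla g(X_t)\cdot dX_t.$$
The two terms are orthogonal in $L^2(\mu)$, so
$$\|\Lambda\|^2=\frac14\|g-\gamma\|_2^2+\frac\tau{16}\|\nabla g\|_2^2.$$

Splitting $M=v'M+(1-v')M$ in (9) and applying Lemma 4 gives
$$\sum_{p\ne0}\Big(\dot\nu(p)-\frac\gamma2\nu(p)\Big)G(p)=\int G(\chi)\Lambda\,d\mu-\frac12\int_0^\tau\!\!\int(1-v')M\,dx\,dt.$$
The function $1-v'$ is bounded and vanishes near $r=1$. By (10), the right-hand side is at most $\|\Lambda\|\,\|G\|+C_v\sqrt\tau\,\|G_2\|$ in absolute value.

Combining this with (7), (8) and $\tau=\sigma^2T$, we obtain
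$$\sqrt{\mathcal I_\gamma}\le\Big(\frac{\lambda T}4\|\nabla g\|_2^2+C_v\lambda\Big)^{1/2}+C_v\sqrt T. \tag{12}$$

*Step 3: Choice of the field.* On $[0,1]$, take $v_*(r)=(r^3-r)/2$. Its divergence is $g_*(r)=((d+2)r^2-d)/2$, and
$$v_*(1)=0,\qquad v_*'(1)=1,\qquad \int_B|\nabla g_*|^2dx=d(d+2)|B|.$$

On $[1,\infty)$, choose a smooth $g_*$ with $g_*(1)=1$ and $g_*=\gamma$ for large $r$. Set
$$v_*(r)=r^{1-d}\int_1^rg_*(z)z^{d-1}dz.$$
Then $v_*'$ is bounded and $v_*'(1+)=1$.

For $\gamma=1$, take $g_*\equiv1$ outside $B$, which has zero energy. For $\gamma=0$, the infimum of $\int_{B^c}|\nabla g_*|^2dx$ is the capacity $d(d-2)_+|B|$. In both cases, $\|\nabla g_*\|_2^2$ can be made arbitrarily close to $4c_\gamma|B|$.

It remains to make $v_*$ admissible. Let $\psi$ be a smooth function supported in $[-2,2]$ and equal to one on $[-1,1]$. For small $b>0$, put
$$v(r)=v_*(r)+\big(r-1-v_*(r)\big)\,\psi\big((r-1)/b\big).$$
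This function is $\gamma$-admissible.

The difference $r-1-v_*(r)$ vanishes at $r=1$ together with its first derivative, and its second derivative is bounded near that point. The correction therefore has derivatives up to order two that are bounded uniformly in $b$. It is supported in $|r-1|\le2b$. Hence $\|\nabla g\|_2\to\|\nabla g_*\|_2$ as $b\to0$.

Part 2 now follows from (12) and the inequality $(x+y)^2\le(1+\varepsilon)x^2+(1+\varepsilon^{-1})y^2$. ∎

### A.5 Proofs of Theorems 1 and 2

The upper bounds follow from Proposition 1, since $4K_0=4/\{d(d+2)\}$ and $4K_{a_d}=2/d^2$. For $\Delta=0$, the grid chosen in Section 2.3 has step at most $\lambda^{-2}$, so the same bounds apply. For $\mathcal R^u$, apply the proposition uniformly in $\lambda'\in[\lambda,2\lambda]$.

For the lower bounds we use the van Trees inequality, see Gill and Levit (1995). Suppose that a smooth family of probability mass functions has Fisher information at most $\bar{\mathcal I}$ on $[\alpha,\beta]$. Under the squared-cosine prior on this interval, every estimator has Bayes risk at least
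$$\big\{\bar{\mathcal I}+4\pi^2/(\beta-\alpha)^2\big\}^{-1}. \tag{13}$$

The bound extends to $\Delta=0$ whenever $\bar{\mathcal I}$ is uniform in the sampling interval. Indeed, (4) shows that $N$ is continuous in probability. The grids with steps $T2^{-j}$ therefore generate the $\sigma$-field of the continuous record, up to null sets. The corresponding Bayes risks converge by martingale convergence.

Under Assumption 1, Theorem 3 gives $\mathcal I_0\lesssim\min\{T/\Delta,\lambda T\}$, and this minimum is at least one. Applying (13) on $\Sigma$ proves the lower bound in Theorem 1.

Under Assumption 2, we have $\lambda+T=o(\rho T)$. Theorem 3 and (13) then give
$$\liminf\rho T\,\mathcal R\ge1/c_0.$$
This equals $4/\{d(d+2)\}$ for $d\le2$ and $2/d^2$ for $d\ge3$, which proves parts 2 and 3 of Theorem 2.

For part 1, take $[\alpha,\beta]\subset\Sigma$ with $1<\beta/\alpha\le2$. Consider the family $\lambda'=\lambda\beta/\sigma$, $\sigma\in[\alpha,\beta]$, which stays in $[\lambda,2\lambda]$. By Theorem 3 with $\gamma=1$, its information is at most $(c_1+o(1))(\beta/\alpha)\rho T$. Since $\lambda'/\lambda\ge1$, the bound (13) gives
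$$\liminf\rho T\,\mathcal R^u\ge\frac{\alpha}{\beta c_1}.$$
Letting $\beta/\alpha\downarrow1$ completes the proof. ∎
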